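\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title[Left-inverse commuting submodules]{Left-inverse commuting submodules of Dirichlet-type spaces on the bidisc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bera and Ghara recently proved that every nonzero left-inverse commuting submodule of the Dirichlet-type space $\cD(\mu_1,\mu_2)$ has a one-dimensional wandering subspace, and that these submodules are exactly the spaces $\varphi\cD(\nu_1,\nu_2)$ with $\varphi$ extremal. We give a short proof of this theorem. It uses no reproducing kernel estimates and no model theorem, and it does not require showing that extremal functions are multipliers. Apart from basic properties of the space and classical Hardy space theory, the only result quoted is the one-variable local Douglas formula.

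We also give short proofs of their description of the extremal functions of the Dirichlet space of the bidisc and of their solution of Gleason's problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Left-inverse commuting submodules of \texorpdfstring{$\cD(\mu_1,\mu_2)$}{D(mu1,mu2)}}
By Beurling's theorem \cite{B1949}, each nonzero shift-invariant subspace of $H^2(\D)$ is generated by one inner function. There is a parallel result for Richter's spaces $\cD(\mu)$, where $\mu$ is a finite nonnegative Borel measure on the unit circle $\T$. Here $\cD(\mu)$ consists of the $g\in H^2(\D)$ for which
\[
D_\mu(g):=\int_\D|g'|^2P_\mu\,dA<\infty,\qquad P_\mu(z):=\int_\T\frac{1-|z|^2}{|z-\zeta|^2}\,d\mu(\zeta),
\]
with $dA$ the normalized area measure, and its norm is $(\|g\|_{H^2}^2+D_\mu(g))^{1/2}$. Richter \cite{R1988,R1991} and Richter and Sundberg \cite{RS1992} showed that a nonzero invariant subspace of $\cD(\mu)$ has index one and equals $\varphi\cD(|\varphi^*|^2\mu)$ for a suitable $\varphi$. Throughout, a star denotes radial limits.

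No such description covers all invariant subspaces of $H^2(\D^2)$ (see \cite{Ru1969}). Mandrekar \cite{M1988} identified those generated by an inner function: they are the nonzero ones on which the two shifts doubly commute.

The spaces considered here were introduced by Bera, Chavan and Ghara \cite{BCG2025}. Let $m$ be normalized Lebesgue measure on $\T$, and fix finite nonnegative Borel measures $\mu_1,\mu_2$ on $\T$. Put
\[
D^{(1)}(f):=\lim_{r\to1^-}\int_\T D_{\mu_1}(f(\cdot,rw))\,dm(w),\qquad
D^{(2)}(f):=\lim_{r\to1^-}\int_\T D_{\mu_2}(f(rw,\cdot))\,dm(w).
\]
Then $\cH:=\cD(\mu_1,\mu_2)$ is the space of $f\in H^2(\D^2)$ with
\[
\|f\|^2:=\|f\|_2^2+D^{(1)}(f)+D^{(2)}(f)<\infty .
\]
The subscript $2$ always refers to the Hardy space, or to $L^2$ of the torus. The space $\cH$ is a reproducing kernel Hilbert space on which multiplication by $z_1$ and by $z_2$ is bounded \cite{BCG2025}. In particular, a bounded sequence in $\cH$ that converges pointwise converges weakly.

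A \emph{submodule} is a closed subspace $\cS\subseteq\cH$ invariant under both multiplications, and $[X]$ is the submodule generated by $X$. Let $T_i=M_{z_i}|_\cS$ and $L_i=(T_i^*T_i)^{-1}T_i^*$. In the terminology of Bhattacharjee, Gupta and Venugopal \cite{BGV2025}, $\cS$ is \emph{left-inverse commuting} if $L_1T_2=T_2L_1$ and $L_2T_1=T_1L_2$.

\begin{definition}[{\cite[Definition~1.2]{BG2026}}]
A unit vector $\varphi\in\cH$ is \emph{extremal} if
\[
z_1^k\varphi\perp z_1^az_2^{b+1}\varphi\quad\text{and}\quad z_2^k\varphi\perp z_1^{a+1}z_2^b\varphi,\qquad k,a,b\geqslant0 .
\]
\end{definition}

For $f\in H^2(\D^2)$ we write $f=\sum_\ell f^{(1)}_\ell(z_1)z_2^\ell=\sum_kf^{(2)}_k(z_2)z_1^k$. The purpose of this note is to give a new proof of the following theorem of Bera and Ghara.

\begin{theorem}[{\cite[Theorem~1.3]{BG2026}}]\label{main}
Let $\cS$ be a nonzero submodule of $\cD(\mu_1,\mu_2)$.
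\begin{enumerate}
\item[\rm(i)] If $\cS$ is left-inverse commuting, then $\dim\cS\ominus(z_1\cS+z_2\cS)=1$.
\item[\rm(ii)] $\cS$ is left-inverse commuting if and only if $\cS=\varphi\cD(\nu_1,\nu_2)$, where $\varphi$ is extremal in $\cD(\mu_1,\mu_2)$ and $\nu_1,\nu_2$ are the finite measures
\begin{equation}\label{nu}
d\nu_1=\sum_{\ell\geqslant0}|\varphi^{(1)*}_\ell|^2\,d\mu_1,\qquad
d\nu_2=\sum_{k\geqslant0}|\varphi^{(2)*}_k|^2\,d\mu_2 .
\end{equation}
\end{enumerate}
\end{theorem}

The difficulty lies in (i). The proof in \cite{BG2026} follows the pattern of \cite{RS1992} and first shows that extremal functions are multipliers. For this it relies on Shimorin's positivity and multiplier theorems for the reproducing kernel of $\cD(\mu)$ \cite{Sh2001}, and on the model theorem of \cite{BCG2025}. We neither use nor reprove the multiplier property.

Our argument runs as follows. Suppose that $\varphi,\psi$ are orthonormal vectors in $\cS\ominus(z_1\cS+z_2\cS)$. A direct computation gives a formula for $\|p_1\varphi+p_2\psi\|$ when $p_1,p_2$ are polynomials, and shows that this norm dominates $\|(p_1,p_2)\|_2$. We then test the formula on the Fej\'er means of $(u\psi,-u\varphi)$, where $u$ is a product of two bounded outer functions of one variable. The resulting functions stay bounded in $\cH$ and tend pointwise to $u\psi\varphi-u\varphi\psi=0$. This forces $(u\psi,-u\varphi)=0$, which is absurd.

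The use of the identity $\psi\varphi=\varphi\psi$ together with bounded functions is familiar from one-variable proofs of the index one property \cite{RSh1988,RS1992}, and the identity is also used in \cite{BG2026}. The norm formula is a concrete version of the models in \cite{BCG2025,BGV2026}. The step that we have not found in the literature is the estimate in Lemma~\ref{key}, which takes the place of the multiplier property.

\subsection{Extremal functions and Gleason's problem}
The same tools shorten the proofs of two other results of \cite{BG2026}. Neither is needed for Theorem~\ref{main}. The first concerns $\cD(\D^2):=\cD(m,m)$, in which $\|f\|^2=\sum_\alpha(1+\alpha_1+\alpha_2)|\hat f(\alpha)|^2$. Its original proof passes through rational inner functions and theorems of Carleson and Ahern.

\begin{theorem}[{\cite[Theorem~1.4]{BG2026}}]\label{monomials}
The extremal functions of $\cD(\D^2)$ are the functions $c\,(1+k+\ell)^{-1/2}z_1^kz_2^\ell$ with $|c|=1$ and $k,\ell\geqslant0$.
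\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{BG2026}}]\label{gleason}
Let $\mathcal B$ be $\cD(\mu_1,\mu_2)$ or its multiplier algebra. For $f\in\mathcal B$ and $\lambda\in\D^2$ there are $f_1,f_2\in\mathcal B$ with $f=f(\lambda)+(z_1-\lambda_1)f_1+(z_2-\lambda_2)f_2$.
\end{theorem}

Section~\ref{sec-2} contains three preliminary lemmas. Theorem~\ref{main} is proved in Section~\ref{sec-3}, Theorem~\ref{monomials} in Section~\ref{sec-4}, and Theorem~\ref{gleason} in Section~\ref{sec-5}.

\section{Boundary evaluations and difference quotients}\label{sec-2}
We use the \emph{local Douglas formula} of Richter and Sundberg (\cite{RS1991}; see also \cite[Section~7.2]{EKMR2014}) in the following form. Let $g\in H^2(\D)$ and $\zeta\in\T$. Then $D_{\delta_\zeta}(g)<\infty$ if and only if $g=a+(z-\zeta)G$ with $a\in\mathbb C$ and $G\in H^2(\D)$. In that case $a=g^*(\zeta)$ and $D_{\delta_\zeta}(g)=\|G\|_2^2$.

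Let $f\in H^2(\D^2)$ and $\zeta\in\T$. If
\[
f=a(z_2)+(z_1-\zeta)G,\qquad a\in H^2(\D),\ G\in H^2(\D^2),
\]
then $a=\sum_\ell f^{(1)*}_\ell(\zeta)z_2^\ell$, so the decomposition is unique. We write $E^1_\zeta f=a$ and $Q^1_\zeta f=G$. If there is no such decomposition, we set $\|Q^1_\zeta f\|_2=\infty$. The operators $E^2_\zeta$ and $Q^2_\zeta$ are defined by exchanging the variables, and all four act entrywise on vectors. Summing a geometric series gives
\begin{equation}\label{Qmon}
\inp{Q^1_\zeta z^\alpha}{Q^1_\zeta z^\beta}_2=\min(\alpha_1,\beta_1)\,\zeta^{\alpha_1-\beta_1}\delta_{\alpha_2\beta_2},\qquad\alpha,\beta\in\mathbb Z_+^2 .
\end{equation}
For $f,g\in\cH$, let $\Delta_i(f,g):=\inp{z_if}{z_ig}-\inp fg$. The next lemma is a variant of \cite[Lemma~4.2]{BG2026}.

\begin{lemma}\label{douglas}
For $i=1,2$ and $\gamma\in\mathbb Z_+^2$,
\begin{align}
D^{(i)}(f)&=\int_\T\|Q^i_\zeta f\|_2^2\,d\mu_i(\zeta),&&f\in H^2(\D^2),\label{D}\\
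\Delta_i(f,g)&=\int_\T\inp{E^i_\zeta f}{E^i_\zeta g}_2\,d\mu_i(\zeta)=\Delta_i(z^\gamma f,z^\gamma g),&&f,g\in\cH,\label{Delta}\\
\inp{z^\gamma f}{z^\gamma g}&=\inp fg+\gamma_1\Delta_1(f,g)+\gamma_2\Delta_2(f,g),&&f,g\in\cH.\label{shift}
\end{align}
\end{lemma}
\begin{proof}
Take $i=1$. By Parseval's identity and Tonelli's theorem,
\[
D^{(1)}(f)=\sum_\ell D_{\mu_1}(f^{(1)}_\ell)=\int_\T\sum_\ell D_{\delta_\zeta}(f^{(1)}_\ell)\,d\mu_1(\zeta).
\]
The last integrand is $\|Q^1_\zeta f\|_2^2$ by the local Douglas formula, which proves \eqref{D}. Next, $Q^1_\zeta(z_1f)=E^1_\zeta f+z_1Q^1_\zeta f$ is an orthogonal sum in $H^2(\D^2)$, and $Q^2_\zeta(z_1f)=z_1Q^2_\zeta f$. Together with \eqref{D}, this gives the first equality in \eqref{Delta}. The second holds because $E^1_\zeta(z^\gamma f)=\zeta^{\gamma_1}z_2^{\gamma_2}E^1_\zeta f$. Induction on $\gamma$ now gives \eqref{shift}.
\end{proof}

In particular $\|z_if\|\geqslant\|f\|$, so multiplication by $z_i$ maps closed subspaces to closed subspaces.

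Let $s_kf$ be the Taylor polynomial of $f$ of total degree $k$, and let $\sigma_nf=\frac1n\sum_{k<n}s_kf$. For $f\in H^2(\D^2)$ we have $\|\sigma_nf\|_2\leqslant\|f\|_2$ and $\sigma_nf\to f$ in $H^2(\D^2)$. The following bound is a two-variable form of the Fej\'er theorem of Mashreghi and Ransford \cite{MR2019}.

\begin{lemma}\label{fejer}
For $f\in H^2(\D^2)$ we have $\|Q^i_\zeta\sigma_nf\|_2\leqslant2\|Q^i_\zeta f\|_2$. Consequently, the polynomials are dense in every space $\cD(\mu_1,\mu_2)$.
\end{lemma}
\begin{proof}
Let $f=a(z_2)+(z_1-\zeta)G$, and let $G_k$ be the homogeneous part of $G$ of degree $k$. Then $s_kf=s_ka+(z_1-\zeta)s_kG-z_1G_k$. By \eqref{Qmon},
\[
\|Q^1_\zeta s_kf\|_2\leqslant\|G\|_2+\sqrt{k+1}\,\|G_k\|_2 .
\]
Average over $k<n$, and note that $\sum_{k<n}\sqrt{k+1}\,\|G_k\|_2\leqslant n\|G\|_2$ by the Cauchy--Schwarz inequality. This proves the bound. If $f\in\cH$, then $(\sigma_nf)$ is bounded in $\cH$ by \eqref{D}, so it converges weakly to $f$.
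\end{proof}

The last lemma is a case of Richter's wandering subspace theorem \cite[Theorem~1]{R1988}. We include his argument.

\begin{lemma}\label{wandering}
Let $\cM\subseteq\cH$ be a closed subspace with $z_i\cM\subseteq\cM$. Then $\cM$ is the closed span of the spaces $z_i^k(\cM\ominus z_i\cM)$, $k\geqslant0$.
\end{lemma}
\begin{proof}
Given $g_0\in\cM$, write successively $g_k=w_k+z_ig_{k+1}$ with $w_k\in\cM\ominus z_i\cM$ and $g_{k+1}\in\cM$. Then $\|g_k\|^2\geqslant\|g_{k+1}\|^2+\Delta_i(g_{k+1},g_{k+1})$. Hence $\|g_k\|\leqslant\|g_0\|$ and $\sum_k\Delta_i(g_k,g_k)<\infty$, so $k\Delta_i(g_k,g_k)\leqslant1$ for infinitely many $k$. Along these $k$, the functions $z_i^kg_k$ are bounded in $\cH$ by \eqref{shift}, and they tend to $0$ pointwise. Therefore $\sum_{j<k}z_i^jw_j=g_0-z_i^kg_k$ tends weakly to $g_0$.
\end{proof}

\section{Left-inverse commuting submodules of \texorpdfstring{$\cD(\mu_1,\mu_2)$}{D(mu1,mu2)}}\label{sec-3}
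For a submodule $\cS$, put $\cW_i=\cS\ominus z_i\cS$ and $\cW=\cW_1\cap\cW_2=\cS\ominus(z_1\cS+z_2\cS)$. Parts (i) and (ii) of the next lemma are essentially in \cite[Section~4]{BGV2025} and \cite[Proposition~2.17]{BGV2026}.

\begin{lemma}\label{lic}
Let $\cS$ be a submodule of $\cH$.
\begin{enumerate}
\item[\rm(i)] $\cS$ is left-inverse commuting if and only if $z_2\cW_1\subseteq\cW_1$ and $z_1\cW_2\subseteq\cW_2$.
\item[\rm(ii)] In that case $\cS=[\cW]$, and every unit vector of $\cW$ is extremal.
\item[\rm(iii)] If $\cS=[\varphi]$ with $\varphi$ extremal, then $\cS$ is left-inverse commuting and $\varphi\in\cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $L_1T_1=I$ and $\ker L_1=\cW_1$. So $L_1T_2$ and $T_2L_1$ always agree on $z_1\cS$, and they agree on $\cW_1$ exactly when $z_2\cW_1\subseteq\cW_1$. The other relation is symmetric.

(ii) Since $z_2\cS\subseteq z_2\cW_1+z_1\cS$, we have $\cW_1\ominus z_2\cW_1\subseteq\cW$. Apply Lemma~\ref{wandering} to $\cS$ with $i=1$, and then to $\cW_1$ with $i=2$, to get $\cS=[\cW]$. If $\varphi\in\cW$, then $z_1^k\varphi\in\cW_2$ and $z_2^k\varphi\in\cW_1$ by (i). These are the orthogonality relations that define extremality.

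(iii) The closed span of $\{z_2^k\varphi:k\geqslant0\}$ is orthogonal to $z_1\cS$, and the two together span $\cS$. So this closed span is $\cW_1$, which therefore contains $\varphi$ and is $z_2$-invariant. The same holds with the variables exchanged, and (i) applies.
\end{proof}

\begin{lemma}\label{norm}
Let $\cS$ be left-inverse commuting, and let $\Phi=(\varphi_1,\dots,\varphi_n)$ be a row of orthonormal vectors of $\cW$. For $i=1,2$ and $\mu_i$-a.e.\ $\zeta$, there are a constant row $v^i_\zeta\in\mathbb C^n$ and a one-variable inner function $\theta^i_\zeta$ such that
\begin{equation}\label{rankone}
E^i_\zeta\Phi=\theta^i_\zeta\,v^i_\zeta .
\end{equation}
Moreover, for every column $p$ of $n$ polynomials,
\begin{equation}\label{normformula}
\|\Phi p\|^2=\|p\|_2^2+\sum_{i=1}^2\int_\T\|Q^i_\zeta(v^i_\zeta\,p)\|_2^2\,d\mu_i(\zeta).
\end{equation}
\end{lemma}
\begin{proof}
Take $i=1$. For $a,b\geqslant0$ and $\ell\geqslant1$ we have $z_1^a\varphi_j\in\cW_2$ and $z_1^bz_2^\ell\varphi_k\in z_2\cS$. Hence
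\[
0=\Delta_1(z_1^a\varphi_j,z_1^bz_2^\ell\varphi_k)=\int_\T\zeta^{a-b}\inp{E^1_\zeta\varphi_j}{z_2^\ell E^1_\zeta\varphi_k}_2\,d\mu_1(\zeta).
\]
A complex measure is determined by its Fourier coefficients. So, for $\mu_1$-a.e.\ $\zeta$, the inner product under the integral vanishes for all $j,k$ and all $\ell\geqslant1$. For such $\zeta$, the row $A=E^1_\zeta\Phi$ has the property that the Hermitian matrix $A(w)^*A(w)$ is constant for a.e.\ $w\in\T$. Two rows $A,A'$ with $A^*A=A'^*A'$ differ by a unimodular factor. This gives \eqref{rankone}, where we take $\theta^1_\zeta=1$ if $A=0$.

Now let $\alpha,\beta\in\mathbb Z_+^2$ and $\gamma_i=\min(\alpha_i,\beta_i)$. If $\alpha_i\ne\beta_i$, then one of $z^{\alpha-\gamma}\varphi_j$ and $z^{\beta-\gamma}\varphi_k$ lies in $\cW_i$ and the other in $z_i\cS$, so they are orthogonal. Thus \eqref{shift} and \eqref{Delta} give
\begin{equation}\label{gram}
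\inp{z^\alpha\varphi_j}{z^\beta\varphi_k}=\delta_{\alpha\beta}\delta_{jk}+\sum_{i=1}^2\gamma_i\,\Delta_i(z^\alpha\varphi_j,z^\beta\varphi_k).
\end{equation}
Write $v^1_\zeta=(v_1,\dots,v_n)$. The products $v_j\overline{v_k}=\inp{E^1_\zeta\varphi_j}{E^1_\zeta\varphi_k}_2$ are $\mu_1$-integrable in $\zeta$. Since $\theta^1_\zeta$ is inner, \eqref{Delta} gives
\begin{equation}\label{Deltamon}
\Delta_1(z^\alpha\varphi_j,z^\beta\varphi_k)=\delta_{\alpha_2\beta_2}\int_\T\zeta^{\alpha_1-\beta_1}v_j\overline{v_k}\,d\mu_1(\zeta).
\end{equation}
By \eqref{Qmon}, the term $i=1$ in \eqref{gram} is therefore $\int_\T\inp{Q^1_\zeta(v_jz^\alpha)}{Q^1_\zeta(v_kz^\beta)}_2\,d\mu_1(\zeta)$. The term $i=2$ is symmetric, and \eqref{normformula} follows by sesquilinearity.
\end{proof}

\begin{proposition}\label{cyclic}
Let $\varphi$ be extremal in $\cH$. Then the measures \eqref{nu} are finite, and multiplication by $\varphi$ is a unitary map from $\cD(\nu_1,\nu_2)$ onto $[\varphi]$.
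\end{proposition}
\begin{proof}
By Lemma~\ref{lic}(iii), Lemma~\ref{norm} applies to $\cS=[\varphi]$ with $n=1$. We have $d\nu_i=\|E^i_\zeta\varphi\|_2^2\,d\mu_i=|v^i_\zeta|^2d\mu_i$, and this measure has mass $\Delta_i(\varphi,\varphi)<\infty$. By \eqref{D} for the pair $(\nu_1,\nu_2)$, formula \eqref{normformula} says that $\|\varphi p\|=\|p\|_{\cD(\nu_1,\nu_2)}$ for all polynomials $p$. By Lemma~\ref{fejer}, $p\mapsto\varphi p$ extends to a unitary map from $\cD(\nu_1,\nu_2)$ onto $[\varphi]$. Norm convergence implies pointwise convergence, so the extension is multiplication by $\varphi$.
\end{proof}

The next lemma is a statement about the Hardy space alone. Its point is that the bound does not depend on the size of $v$.

\begin{lemma}\label{key}
Let $\Phi=(\varphi,\psi)$ with $\varphi,\psi\in H^2(\D^2)$. There is a nonzero $u\in H^\infty(\D^2)$ with the following property. If $i\in\{1,2\}$, $\zeta\in\T$ and $E^i_\zeta\Phi=\theta v$, with $\theta$ inner and $v=(v_1,v_2)\in\mathbb C^2$, then
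\[
\big\|Q^i_\zeta\big(u\,(v_1\psi-v_2\varphi)\big)\big\|_2\leqslant2\,\|Q^i_\zeta\Phi\|_2 .
\]
\end{lemma}
\begin{proof}
For a scalar or vector function $F$ in $L^2(\T^2)$, put
\[
N_F(\omega)=\Big(\int_\T|F(\omega,w)|^2\,dm(w)\Big)^{1/2},\qquad\omega\in\T,
\]
so that $\|N_F\|_2=\|F\|_2$. Since $\log(1+N_\Phi)$ is integrable, there is an outer function $u_1$ with $|u_1^*|=1/(1+N_\Phi)$. Define $u_2$ in the same way with the variables exchanged, and let $u=u_1(z_1)u_2(z_2)$.

By symmetry we may take $i=1$, and we may assume $v\ne0$. Let $R=Q^1_\zeta\Phi=(R_1,R_2)$ and $G=v_1R_2-v_2R_1$. From $\Phi=\theta(z_2)v+(z_1-\zeta)R$ we get
\[
v_1\psi-v_2\varphi=(z_1-\zeta)G .
\]
The function to be estimated is therefore $uG$. For a.e.\ $\omega\in\T$, the Cauchy--Schwarz and triangle inequalities give
\[
N_G\leqslant|v|N_R,\qquad|\omega-\zeta|\,N_G\leqslant|v|N_\Phi,\qquad|v|\leqslant N_\Phi+|\omega-\zeta|\,N_R .
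\]
Multiply the third inequality by $N_G$ and insert the first two. This yields $|v|N_G\leqslant2|v|N_\Phi N_R$, that is, $N_G\leqslant2N_\Phi N_R$. Since $|u_2|\leqslant1$ and $|u_1^*|N_\Phi\leqslant1$, we obtain $N_{uG}\leqslant2N_R$. Hence $\|uG\|_2\leqslant2\|R\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Lemma~\ref{lic}(ii), $\cW\ne\{0\}$. Suppose that $\cW$ contains two orthonormal vectors $\varphi,\psi$. Let $\Phi=(\varphi,\psi)$, take $u$ from Lemma~\ref{key}, and consider the column
\[
h=\begin{pmatrix}u\psi\\-u\varphi\end{pmatrix}.
\]
Its entries lie in $H^2(\D^2)$, it is nonzero, and $\Phi h=0$. With $v^i_\zeta$ as in \eqref{rankone}, Lemmas~\ref{fejer} and~\ref{key} give
\[
\|Q^i_\zeta(v^i_\zeta\,\sigma_nh)\|_2\leqslant2\|Q^i_\zeta(v^i_\zeta\,h)\|_2\leqslant4\|Q^i_\zeta\Phi\|_2\qquad\text{for $\mu_i$-a.e.\ }\zeta .
\]
By \eqref{normformula} and \eqref{D},
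\[
\|\Phi\,\sigma_nh\|^2\leqslant\|h\|_2^2+16\sum_{i=1}^2\big(D^{(i)}(\varphi)+D^{(i)}(\psi)\big),\qquad n\geqslant1.
\]
Since $\Phi\,\sigma_nh\to\Phi h=0$ pointwise, it follows that $\Phi\,\sigma_nh\to0$ weakly in $\cH$.

On the other hand, \eqref{normformula} shows that $\Phi p\mapsto p$, for polynomial columns $p$, is a well-defined linear contraction from a subspace of $\cH$ into $H^2(\D^2)\oplus H^2(\D^2)$. Hence $\sigma_nh\to0$ weakly. This contradicts $\sigma_nh\to h\ne0$, so $\dim\cW=1$.

(ii) Suppose that $\cS$ is left-inverse commuting. By (i) and Lemma~\ref{lic}(ii), $\cS=[\varphi]$ for an extremal $\varphi$, and $[\varphi]=\varphi\cD(\nu_1,\nu_2)$ by Proposition~\ref{cyclic}. Conversely, let $\cS=\varphi\cD(\nu_1,\nu_2)$ with $\varphi$ extremal and $\nu_1,\nu_2$ as in \eqref{nu}. Then $\cS=[\varphi]$ by Proposition~\ref{cyclic}, and Lemma~\ref{lic}(iii) shows that $\cS$ is left-inverse commuting.
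\end{proof}

\section{Extremal functions of \texorpdfstring{$\cD(\D^2)$}{D(D2)}}\label{sec-4}
For $\alpha\in\mathbb Z^2$ let $d(\alpha)=\alpha_1+\alpha_2$. Let $X$ be the Hilbert space of $f\in L^2(\T^2)$ for which
\[
\|f\|_*^2:=\sum_{\alpha\in\mathbb Z^2}|d(\alpha)|\,|\hat f(\alpha)|^2=\frac1{2\pi}\int_{\mathbb R}\|f(e^{it}\,\cdot)-f\|_2^2\,\frac{dt}{t^2}
\]
is finite, normed by $(\|f\|_2^2+\|f\|_*^2)^{1/2}$. The integral form shows that
\begin{equation}\label{product}
\|fg\|_*\leqslant\|f\|_*+\|g\|_*\qquad\text{whenever }|f|,|g|\leqslant1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{monomials}]
Normalized monomials are extremal, because distinct monomials are orthogonal. Conversely, let $\varphi$ be extremal. In $\cD(\D^2)$ both $\Delta_1$ and $\Delta_2$ equal $\inp\cdot\cdot_2$. By \eqref{Deltamon} and its symmetric counterpart, the functions $z^\alpha\varphi$ are mutually orthogonal in $H^2(\D^2)$. By \eqref{gram}, they are also mutually orthogonal in $\cD(\D^2)$. As in \cite[Lemma~5.1]{BG2026}, the first fact says that $|\varphi|$ is constant on $\T^2$, so $\theta=\varphi/\|\varphi\|_2$ is inner.

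Put $\kappa=\|\theta\|_*^2$, and define a bounded functional on $X$ by
\[
\Lambda(f)=\sum_{\alpha\in\mathbb Z_+^2}(d(\alpha)-\kappa)\,\hat f(\alpha)\,\overline{\hat\theta(\alpha)} .
\]
Then $\Lambda(\theta)=0$. For distinct $\alpha,\beta\in\mathbb Z_+^2$, a shift of the summation index gives
\[
\Lambda(z^{\alpha-\beta}\theta)=\inp{z^\alpha\theta}{z^\beta\theta}-(1+\kappa+d(\beta))\inp{z^\alpha\theta}{z^\beta\theta}_2=0 .
\]
So $\Lambda(g\theta)=0$ for every trigonometric polynomial $g$.

Fix $\beta\in\mathbb Z_+^2$, and let $g_n$ be the convolution of $z^\beta\bar\theta\in X$ with the $n$th product Fej\'er kernel on $\T^2$. Then $|g_n|\leqslant1$, $\|g_n\|_*\leqslant\|z^\beta\bar\theta\|_*$, and $g_n\theta\to z^\beta$ in $L^2$. By \eqref{product}, $(g_n\theta)$ is bounded in $X$, so the convergence also holds weakly in $X$. Thus $(d(\beta)-\kappa)\overline{\hat\theta(\beta)}=\Lambda(z^\beta)=0$.

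It follows that $\kappa$ is an integer and $\theta=\sum_{k=a}^bc_kz_1^kz_2^{\kappa-k}$ with $c_ac_b\ne0$. The Fourier coefficient of $|\theta|^2=1$ at $(b-a,a-b)$ is $c_b\overline{c_a}\neq0$, so $a=b$. Hence $\varphi$ is a multiple of a monomial, and $\|\varphi\|=1$ fixes the modulus of the constant.
\end{proof}

\section{Gleason's problem}\label{sec-5}
Here the boundedness of the backward shift replaces the slice estimates and the division property used in \cite{BG2026}. The passage from functions to multipliers follows that paper.

\begin{proof}[Proof of Theorem~\ref{gleason}]
Let $Bf=(f-f(0,z_2))/z_1$. Whenever $Q^i_\zeta f$ exists, $Q^i_\zeta Bf=BQ^i_\zeta f$. By \eqref{D}, $B$ is therefore a contraction on $\cH$. So for $t\in\D$ and $f\in\cH$, the functions
\[
Q^1_tf:=\frac{f-f(t,z_2)}{z_1-t}=(I-tB)^{-1}Bf\qquad\text{and}\qquad f(t,z_2)=f-(z_1-t)Q^1_tf
\]
belong to $\cH$.

Now let $f$ be a multiplier of $\cH$, and put $b=f(t,\cdot)$. A function of $z_2$ alone has the same norm in $\cH$ as in $\cD(\mu_2)$. Applying the previous paragraph to the products $f\cdot g(z_2)$ with $g\in\cD(\mu_2)$ shows that $b$ is a multiplier of $\cD(\mu_2)$. In particular, $b$ is bounded. For $g\in\cH$ we have
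\[
\|g\|^2=\sum_k\|g^{(2)}_k\|^2_{\cD(\mu_2)}+D^{(1)}(g),\qquad D^{(1)}(b(z_2)g)\leqslant\|b\|_\infty^2D^{(1)}(g),
\]
so $b(z_2)$ is a multiplier of $\cH$. Then so is $Q^1_tf$, because $(Q^1_tf)g=Q^1_t((f-b(z_2))g)\in\cH$.

Thus both choices of $\mathcal B$ are preserved by $f\mapsto f(t,z_2)$ and by $Q^1_t$, and symmetrically by $Q^2_t$. Take $f_1=Q^1_{\lambda_1}f$ and $f_2=Q^2_{\lambda_2}(f(\lambda_1,z_2))$.
\end{proof}

\end{document}
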